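\documentclass[11pt]{amsart}
\usepackage[a4paper,text={147mm,230mm},centering]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[bookmarks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\uf}{\mathrm{uf}}
\newcommand{\seed}{\mathsf{s}}
\newcommand{\vep}{\varepsilon}
\newcommand{\Lb}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bff}{\mathbf{f}}
\DeclareMathOperator{\fw}{fw}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
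\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Distinguishing Newton--Okounkov polytopes via facet widths]{Distinguishing Newton--Okounkov polytopes of partial flag varieties via facet widths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Cho--Kim--Kim--Park: a cluster algebra of infinite type produces infinitely many nonequivalent Newton--Okounkov polytopes of the corresponding simply laced partial flag variety. The proof rests on an elementary inequality for a polytope that stays convex under one mutation. It involves no case analysis and applies to all Schubert varieties in partial flag varieties of arbitrary type. We also extend their application to monotone Lagrangian tori to arbitrary type.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A valuation on the function field of a polarized projective variety determines a convex body, the Newton--Okounkov body of \cite{LM09, KK12}. When the value semigroup is finitely generated, this body is a polytope and describes a toric degeneration of the variety \cite{And13}. Cluster algebras supply such valuations in large numbers. Fujita--Oya \cite{FO25} attached a Newton--Okounkov polytope of a Schubert variety to every seed of its unipotent cell, and proved that adjacent seeds give polytopes related by a tropicalized cluster mutation.

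Different seeds can give \emph{equivalent} polytopes, that is, polytopes related by an element of $\mathrm{GL}(m,\Z)\ltimes\Z^m$. For instance, the $672$ anticanonical polytopes of $\mathrm{SL}_5(\C)/B$ form only $162$ classes \cite{HKL26}. It is thus not automatic that infinitely many seeds give infinitely many classes. Cho--Kim--Kim--Park proved that they do for complete flag varieties with the anticanonical polarization in \cite{CKKP25}, and for simply laced partial flag varieties with any very ample homogeneous line bundle in \cite{CKKP26}.

This paper gives a simpler proof of the latter result, in a more general form. Let $G$ be a simply connected semisimple group over $\C$ whose simple roots are indexed by $I$. A subset $K\subseteq I$ determines a parabolic subgroup $P$ and a set $W^K$ of minimal length coset representatives in the Weyl group. For $w\in W^K$, let $X_w^K\subseteq G/P$ be the Schubert variety and $\cA(w)$ the cluster algebra of the unipotent cell. For a dominant weight $\lambda$ that is regular with respect to $K$, each seed $\seed$ of $\cA(w)$ gives a Newton--Okounkov polytope $\Delta_\seed$ of $(X_w^K,\Lb^K_\lambda)$, see Section~\ref{sec_setup}.

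\begin{thmx}[Theorem~\ref{theorem_main}]\label{thmA}
Let $G$ be of arbitrary type, $w\in W^K$, and $\lambda$ a regular dominant integral weight with respect to $K$. The polytopes $\Delta_\seed$ fall into infinitely many equivalence classes if and only if $\cA(w)$ is of infinite type.
\end{thmx}

Let $w_K$ be the longest element of $W^K$, so that $X^K_{w_K}=G/P$. For $G$ simply laced and $w=w_K$, Theorem~\ref{thmA} gives the main theorem of \cite{CKKP26} (Theorem~C, stated in full as Theorem~4.11 there). The extension to the other Lie types was anticipated in \cite[Remark 1.2]{CKKP26}.

\begin{remark}
Regularity of $\lambda$, which means that $\Lb_\lambda^K$ is very ample on $G/P$, is assumed in the abstract and in Theorem~4.11 of \cite{CKKP26}, although the word is absent from the introductory statement. It cannot simply be dropped, since every $\Delta_\seed$ is a point when $\lambda=0$.
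\end{remark}

Together with the symplectic results of \cite{CKKP25}, our argument also removes the simply laced hypothesis from \cite[Theorem D]{CKKP26}.

\begin{thmx}[Theorem~\ref{theorem_tori}]\label{thmB}
Let $G$ be of arbitrary type and let $\Lb^K_\lambda$ be a positive power of the anticanonical bundle of $G/P$. If $\cA(w_K)$ is of infinite type, then the monotone Lagrangian tori $L_\seed\subseteq G/P$ attached to its seeds fall into infinitely many classes under symplectomorphisms of $G/P$.
\end{thmx}

The proof in \cite{CKKP26} counts lattice points in polar duals. It needs an interior point fixed by all mutations, and a frozen index at which all the polytopes have non-negative coordinate while the exchange matrices have unbounded entries. Non-negativity is obtained from localized categories of quiver Hecke modules. Unboundedness is obtained by reducing to nineteen cases, which are checked against the classifications of finite mutation type in \cite{FST12, FT24}.

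None of these steps is needed below. Our invariant is the largest lattice width of a polytope along its facet normals, and the proof has three parts.
\begin{enumerate}
\item If a polytope crosses the wall $u_k=0$ and stays convex when it is bent along that wall, then its width is at least the maximum of $u_k$ (Lemma~\ref{lemma_width}).
\item Every $\Delta_\seed$ crosses every such wall, because each cluster variable becomes a section of a power of $\Lb_\lambda^K$ after multiplication by a frozen monomial (Proposition~\ref{prop_sections}).
\item In infinite type, alternating two suitable mutations sends a coordinate of one point to infinity (Section~\ref{subsec_alternate}).
\end{enumerate}
Besides standard facts on Schubert varieties, Theorem~\ref{thmA} uses two results, on both of which \cite{CKKP26} also relies. One is the construction of the family and its mutation rule by Fujita--Oya (Theorem~\ref{theorem_FO}). The other is the characterization of finite type by Fomin--Zelevinsky (Theorem~\ref{theorem_FZ}).

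\begin{remark}
The plan of finding an unbounded invariant without describing the facets is that of \cite{CKKP25, CKKP26}. Fujita--Higashitani \cite{FH21} related tropicalized cluster mutations to the combinatorial mutations of Akhtar--Coates--Galkin--Kasprzyk. Lemma~\ref{lemma_width} is a quantitative relative of the fact that a lattice polytope with the origin in its interior has only finitely many combinatorial mutations \cite[Section 3]{ACGK12}. The recursion in (3) is the usual one in rank two \cite[Section 6]{FZ02}, and mutation along a Kronecker subquiver appears in Prince's study of Fano polygons of finite mutation type \cite{Pri18}. Widths along facet normals are a familiar notion, see \cite{BGM16} for instance.
\end{remark}

\section{Newton--Okounkov polytopes of Schubert varieties in $G/P$}\label{sec_setup}

This section defines the polytopes $\Delta_\seed$, with the conventions of \cite{FO25, CKKP26}, and states the two theorems that we quote.

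\subsection{Partial flag varieties and Schubert varieties}

Fix a Borel subgroup $B\subseteq G$ and a maximal torus in $B$. Let $U^-$ be the unipotent radical of the opposite Borel subgroup, $W$ the Weyl group, $\varpi_i$ the fundamental weights, and $\rho\coloneqq\sum_{i\in I}\varpi_i$. For $K\subseteq I$, put $W_K\coloneqq\langle s_k\mid k\in K\rangle$ and $P\coloneqq BW_KB$. Throughout, we fix a minimal length representative $w\in W^K$ of a coset in $W/W_K$ and a weight
\[
\lambda=\sum_{i\in I\setminus K}\lambda_i\varpi_i,\qquad \lambda_i\in\Z_{>0}.
\]
Such a weight is called \emph{regular dominant with respect to $K$}. Its stabilizer in $W$ is $W_K$, and it defines a very ample line bundle $\Lb_\lambda^K$ on $G/P$.

The Schubert varieties $X_w\subseteq G/B$ and $X_w^K\subseteq G/P$ are the closures of $BwB/B$ and $BwP/P$. Both have dimension $m\coloneqq\ell(w)$ and are normal \cite[Theorem 3.2.2]{BK05}. The variety $X_w^K$ is the union of the cells $Bw'P/P$ with $w'\in W^K$ and $w'\le w$. The projection $\pi\colon X_w\to X_w^K$ restricts to an isomorphism
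\begin{equation}\label{equ_cell}
C\coloneqq BwB/B\ \simeq\ BwP/P\ \simeq\ \C^m.
\end{equation}

For a dominant integral weight $\nu$, let $\xi_\nu$ be a highest weight vector of the irreducible module of highest weight $\nu$. For $y\in W$, the \emph{generalized minor} $\Delta_{y\nu,\nu}(g)$ is the coefficient of the extremal vector $\overline{y}\xi_\nu$ in $g\xi_\nu$, where $\overline y\in G$ is the standard lift of $y$. We regard
\[
\tau_\nu\coloneqq\Delta_{\nu,\nu}\quad\text{and}\quad \sigma_\nu\coloneqq\Delta_{w\nu,\nu}
\]
as sections of the line bundle $\Lb_\nu$ on $G/B$. They are multiplicative in $\nu$, and $\tau_\nu=1$ on $U^-$. The bundle $\Lb_\lambda$ is the pullback of $\Lb_\lambda^K$, and $\tau_\lambda,\sigma_\lambda$ descend to $G/P$.

\subsection{Cluster algebra structures on unipotent cells}

The unipotent cell $U_w^-\coloneqq U^-\cap BwB$ is identified with the open subset $C\cap(U^-B/B)$ of $C$. Choose a reduced expression $w=s_{i_1}\cdots s_{i_m}$ and set $J\coloneqq\{1,\dots,m\}$. An index $j$ is \emph{frozen} if the letter $i_j$ does not occur after position $j$. The other indices form the set $J_\uf$.

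By \cite{BFZ05} and \cite[Appendix B]{FO25}, the ring $\C[U_w^-]$ is an upper cluster algebra whose initial variables are the restrictions of the minors $\Delta_{s_{i_1}\cdots s_{i_j}\varpi_{i_j},\varpi_{i_j}}$ for $j\in J$. We write $\cA(w)$ for the corresponding cluster algebra. Each of its seeds $\seed$ consists of functions $A_{j,\seed}\in\C[U_w^-]$ $(j\in J)$, which freely generate $\C(U_w^-)=\C(X_w^K)$, and an integer matrix $\vep^\seed=(\vep_{k,j})_{k\in J_\uf,\,j\in J}$ with skew-symmetrizable principal part. The mutation $\mu_k$ changes the signs of the $k$-th row and column of this matrix. We will not need its effect on the other entries, nor the initial matrix.

The frozen variables are common to all seeds. They are the functions $\sigma_{\varpi_i}/\tau_{\varpi_i}$ for the letters $i$ occurring in $w$, while $\sigma_{\varpi_i}/\tau_{\varpi_i}=1$ for the other letters. Hence
\begin{equation}\label{equ_frozen}
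\sigma_\nu/\tau_\nu\ \text{ is a monomial in the frozen variables for every dominant $\nu$.}
\end{equation}

A cluster algebra is of \emph{infinite type} if its set of seeds is infinite.

\begin{theorem}[Theorem 1.8 in \cite{FZ03}]\label{theorem_FZ}
A cluster algebra is of infinite type if and only if some seed satisfies $|\vep_{i,j}\vep_{j,i}|\ge4$ for some $i,j\in J_\uf$.
\end{theorem}

\subsection{Newton--Okounkov polytopes}

For a seed $\seed$, choose a total order on $\Z^J$, compatible with addition, for which the rows of $\vep^\seed$ are positive. Let $v_\seed$ be the valuation on $\C(X_w^K)$ that sends a Laurent polynomial in the $A_{j,\seed}$ to its lowest exponent. In particular, $v_\seed(A_{j,\seed})$ is the standard basis vector $\mathbf e_j$. The value semigroup is
\[
S_\seed\coloneqq\bigl\{(N,v_\seed(s/\tau_\lambda^N))\mid N\ge1,\ 0\ne s\in H^0(X_w^K,(\Lb_\lambda^K)^{\otimes N})\bigr\},
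\]
and $\Delta_\seed\subseteq\R^J$ is the closed convex hull of the points $\mathbf a/N$ with $(N,\mathbf a)\in S_\seed$.

Write $[a]_+\coloneqq\max\{a,0\}$. For $k\in J_\uf$, the \emph{tropicalized cluster mutation} at $\seed$ is the bijection $\mu_k^T\colon\bu\mapsto\bu'$ of $\R^J$ given by
\begin{equation}\label{equ_trop}
u_k'=-u_k,\qquad u_j'=u_j+[-\vep_{k,j}]_+u_k+\vep_{k,j}[u_k]_+\quad(j\ne k).
\end{equation}
When $u_k\ge0$, the second formula reads $u'_j=u_j+[\vep_{k,j}]_+u_k$.

\begin{theorem}[Proposition A and Theorem C in \cite{FO25}]\label{theorem_FO}
Each $\Delta_\seed$ is a rational polytope, independent of the chosen order, and $\Delta_{\mu_k(\seed)}=\mu_k^T(\Delta_\seed)$ for every $k\in J_\uf$.
\end{theorem}

Fujita--Oya state this for $(X_w,\Lb_\lambda)$, with $G$ of any type and $\lambda$ any dominant weight. As observed in \cite{CKKP26}, passing to $X_w^K$ changes nothing. Indeed, $\pi$ is projective and birational with normal target, so $\pi_*\mathcal O_{X_w}=\mathcal O_{X_w^K}$. By the projection formula, the powers of $\Lb_\lambda$ on $X_w$ and of $\Lb_\lambda^K$ on $X_w^K$ have the same sections, and hence the same value semigroup.

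\section{Comparison of Newton--Okounkov polytopes}\label{sec_comparison}

In this section, we state the main theorem and reduce it by convex geometry to two conditions, which will be checked in Section~\ref{sec_sections}.

\begin{theorem}[Theorem~\ref{thmA}]\label{theorem_main}
The Newton--Okounkov polytopes $\Delta_\seed$ of $(X_w^K,\Lb_\lambda^K)$ fall into infinitely many equivalence classes if and only if $\cA(w)$ is of infinite type.
\end{theorem}

\subsection{A criterion in terms of facet widths}

\begin{definition}
Let $\Delta\subseteq\R^J$ be a full dimensional rational polytope, and let $\bn_F\in\Z^J$ denote the primitive inward normal of a facet $F$. The \emph{facet width} of $\Delta$ is
\[
\fw(\Delta)\coloneqq\max_F\ \max_{\bx,\by\in\Delta}\ \langle\bn_F,\bx-\by\rangle.
\]
\end{definition}

A matrix in $\mathrm{GL}(m,\Z)$ acts on primitive normals by its inverse transpose. So $\fw$ is invariant under $\mathrm{GL}(m,\Z)$, and it is clearly invariant under all translations.

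\begin{theorem}\label{theorem_criterion}
Let $\{\Delta_\seed\}$ be a family of rational polytopes in $\R^J$, indexed by the seeds of a cluster algebra of infinite type, such that $\Delta_{\mu_k(\seed)}=\mu_k^T(\Delta_\seed)$ for all $\seed$ and $k$. Assume that for every seed $\seed$,
\begin{enumerate}
\item (Dimension) $\Delta_\seed$ is full dimensional, and
\item (Axes) for each $k\in J_\uf$, there is $\bu\in\Delta_\seed$ with $u_k>0$ and $u_j=0$ for all $j\in J_\uf\setminus\{k\}$.
\end{enumerate}
Then the facet widths $\fw(\Delta_\seed)$ are unbounded.
\end{theorem}

The main step concerns a single mutation.

\begin{lemma}\label{lemma_width}
Let $\Delta\subseteq\R^J$ be a full dimensional rational polytope containing a point with negative $k$-th coordinate. Suppose that the row $\bff\coloneqq(\vep_{k,j})_{j\in J}$ is nonzero and that $\mu_k^T(\Delta)$ is convex. Then
\[
x_k\le\fw(\Delta)\quad\text{for every }\bx\in\Delta.
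\]
\end{lemma}

\begin{proof}
Since $f_k=0$, formula~\eqref{equ_trop} says that $\mu_k^T$ is the map
\[
T(\bu)\coloneqq\bu+[u_k]_+\bff
\]
followed by a linear automorphism. Thus $T(\Delta)$ is convex. The map $T$ preserves $u_k$ and is the identity on $\{u_k\le0\}$, so $T(\Delta)$ and $\Delta$ agree in this half-space.

Start at a point of $\Delta$ with negative $k$-th coordinate and move in the direction $\bff$ as far as $\Delta$ allows. We stop at a point $\by$ with $y_k<0$ on a facet $F$ with $\langle\bn_F,\bff\rangle<0$. Both vectors are integral, so $\langle\bn_F,\bff\rangle\le-1$.

Let $\bx\in\Delta$, where we may assume $x_k>0$. The segment from $T(\by)=\by$ to $T(\bx)=\bx+x_k\bff$ lies in $T(\Delta)$. Its points near $\by$ have negative $k$-th coordinate, so they lie in $\Delta$. Since $\by\in F$, this gives $\langle\bn_F,\bx+x_k\bff-\by\rangle\ge0$. Therefore
\[
x_k\le-x_k\langle\bn_F,\bff\rangle\le\langle\bn_F,\bx-\by\rangle\le\fw(\Delta).\qedhere
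\]
\end{proof}

\subsection{Alternating mutations}\label{subsec_alternate}

It remains to make one coordinate large.

\begin{proof}[Proof of Theorem~\ref{theorem_criterion}]
By Theorem~\ref{theorem_FZ}, there are a seed $\seed$ and indices $i,j\in J_\uf$ with
\[
\vep_{i,j}=b>0,\qquad \vep_{j,i}=-c<0,\qquad bc\ge4.
\]
Put $\seed_\ell\coloneqq(\mu_j\mu_i)^\ell(\seed)$ for $\ell\ge0$. Each of $\mu_i$ and $\mu_j$ changes the signs of these two entries. Hence $\vep_{i,j}=b$ at $\seed_\ell$, and $\vep_{j,i}=c$ at $\mu_i(\seed_\ell)$. For $p>q\ge0$, the two tropicalized mutations leading from $\seed_\ell$ to $\seed_{\ell+1}$ therefore act on the coordinates $(u_i,u_j)$ by
\[
(p,\,-bq)\ \longmapsto\ (-p,\,bq')\ \longmapsto\ (p',\,-bq'),\qquad q'\coloneqq p-q,\quad p'\coloneqq bcq'-p.
\]
If $p-2q\ge\delta>0$, then $bc\ge4$ gives
\begin{equation}\label{equ_step}
q'\ge q+\delta\qquad\text{and}\qquad p'-2q'\ge2q'-p=p-2q\ge\delta.
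\end{equation}

By (2), the polytope $\Delta_\seed$ contains a point with $(u_i,u_j)=(\delta,0)$ for some $\delta>0$. By \eqref{equ_step} and induction, its image in $\Delta_{\seed_\ell}$ has $(u_i,u_j)=(p_\ell,-bq_\ell)$, where
\[
q_\ell\ge\ell\delta\qquad\text{and}\qquad p_\ell\ge2q_\ell+\delta\ge(2\ell+1)\delta.
\]

Now $\mu_i^T(\Delta_{\seed_\ell})=\Delta_{\mu_i(\seed_\ell)}$ is convex, and by (2) it contains a point with $u_i>0$. As $\mu_i^T$ negates $u_i$, the polytope $\Delta_{\seed_\ell}$ contains a point with $u_i<0$. It is full dimensional by (1), and the $i$-th row of $\vep^{\seed_\ell}$ is nonzero because $b\ne0$. Lemma~\ref{lemma_width} yields
\[
\fw(\Delta_{\seed_\ell})\ge p_\ell\ge(2\ell+1)\delta\quad\text{for all }\ell\ge0.\qedhere
\]
\end{proof}

\section{Cluster variables as sections of line bundles}\label{sec_sections}

We now check the two conditions of Theorem~\ref{theorem_criterion} and finish the proof of the main theorem. The point is that the poles of a cluster variable on $X_w^K$ can be cleared using frozen variables alone.

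\begin{proposition}\label{prop_sections}
The Newton--Okounkov polytopes $\Delta_\seed$ of $(X_w^K,\Lb_\lambda^K)$ satisfy conditions (1) and (2) of Theorem~\ref{theorem_criterion}.
\end{proposition}

\begin{proof}
(1) Since $\Lb_\lambda^K$ is ample, each rational function $A_{j,\seed}$ is a quotient of two sections of some power $(\Lb_\lambda^K)^{\otimes N}$. Applying $v_\seed$, we see that $\mathbf e_j/N$ is a difference of two points of $\Delta_\seed$. This holds for all $j\in J$, so $\Delta_\seed$ is full dimensional.

(2) We use the following observation. For $y\in W$ and $g\in ByB$, the vector $g\xi_\nu$ is a nonzero multiple of $\overline y\xi_\nu$ plus vectors of strictly higher weights. In particular, no $\sigma_\nu$ has a zero on $C$. If $w'\in W^K$ and $w'<w$, then $w'\lambda-w\lambda$ is a sum of positive roots, and it is nonzero because the stabilizer of $\lambda$ is $W_K$. So $\sigma_\lambda$ vanishes on $Bw'P/P$. Under the identification~\eqref{equ_cell}, we obtain
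\begin{equation}\label{equ_nonvanishing}
C=\{x\in X_w^K\mid\sigma_\lambda(x)\ne0\}.
\end{equation}

The function $z\coloneqq\tau_\rho/\sigma_\rho$ is regular on $C$. The open set $U^-B/B\subseteq G/B$ is defined by $\tau_\rho\ne0$, so $U_w^-\subseteq C$ is defined by $z\ne0$. Thus $\C[U_w^-]=\C[C][z^{-1}]$.

Fix $k\in J_\uf$ and choose $a\ge0$ such that $z^aA_{k,\seed}\in\C[C]$. By~\eqref{equ_nonvanishing} and \cite[Lemma II.5.14]{Har77}, for some $N\ge1$ the section $s\coloneqq z^aA_{k,\seed}\,\sigma_\lambda^N$ of $(\Lb_\lambda^K)^{\otimes N}$ extends from $C$ to $X_w^K$. We have
\[
s/\tau_\lambda^N=A_{k,\seed}\cdot(\sigma_\rho/\tau_\rho)^{-a}(\sigma_\lambda/\tau_\lambda)^N,
\]
which by~\eqref{equ_frozen} is $A_{k,\seed}$ times a Laurent monomial in the frozen variables. Hence the point $v_\seed(s/\tau_\lambda^N)/N\in\Delta_\seed$ has $k$-th coordinate $1/N$, and its other unfrozen coordinates are zero.
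\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_main}]
In finite type there are only finitely many polytopes. In infinite type, Theorem~\ref{theorem_FO} and Proposition~\ref{prop_sections} supply the hypotheses of Theorem~\ref{theorem_criterion}. So the invariant $\fw(\Delta_\seed)$ is unbounded, and there are infinitely many equivalence classes.
\end{proof}

\section{Monotone Lagrangian tori in partial flag varieties}\label{sec_tori}

This section derives the symplectic application, and is not used for Theorem~\ref{thmA}. Take $w=w_K$, and let $\Lb_\lambda^K$ be the $r$-th power of the anticanonical bundle of $G/P$ for some $r\ge1$. We give $G/P$ the K\"ahler form induced by this bundle. Each $S_\seed$ is finitely generated and saturated \cite[Corollary 6.9]{FO25}. It therefore gives a degeneration to a normal toric variety \cite{And13} and a completely integrable system $\Phi_\seed\colon G/P\to\Delta_\seed$ \cite{HK15}.

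Let $Q_\seed$ be the convex hull of the primitive inward facet normals of $\Delta_\seed$, and let
\[
Q_\seed^\circ\coloneqq\{\bu\in\R^J\mid\langle\bn,\bu\rangle\ge-1\text{ for all }\bn\in Q_\seed\}
\]
be its polar dual. The next lemma says that $\Delta_\seed$ is $\Q$-Gorenstein Fano in the sense of \cite{CKKP25}, which is what the construction of the tori requires.

\begin{lemma}\label{lemma_center}
There is a point $\bu_\seed\in\Z^J$, called the center, such that $\Delta_\seed=\bu_\seed+rQ_\seed^\circ$.
\end{lemma}

\begin{proof}
By scaling, we may take $r=1$. Steinert \cite{Ste22} proved that an anticanonical Newton--Okounkov body of $G/P$, coming from a full rank valuation with finitely generated saturated semigroup, has a unique interior lattice point, and that its polar dual about this point is a lattice polytope. Call this point $\bu_\seed$. Then $\Delta\coloneqq\Delta_\seed-\bu_\seed$ is cut out by inequalities $d_F\langle\bn_F,\bu\rangle\ge-1$ with $d_F\in\Z_{>0}$. We must show that every $d_F$ is $1$.

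By saturation, $N\Delta$ has $h(N)\coloneqq\dim H^0(G/P,(\Lb^K_\lambda)^{\otimes N})$ lattice points, and $h$ is a polynomial of degree $m$ by the Weyl dimension formula. The interior lattice points of $N\Delta$ are those of $(N-1)\Delta$, so its boundary has $h(N)-h(N-1)$ lattice points. The hyperplane spanned by $NF$ meets $\Z^J$ exactly when $d_F$ divides $N$. Thus
\[
\frac{h(N)-h(N-1)}{N^{m-1}}=\sum_{F\colon d_F\mid N}\vol(F)+o(1),
\]
where $\vol(F)>0$ is the volume relative to the lattice $\Z^J\cap\bn_F^\perp$. The left side converges. Comparing $N\equiv0$ with $N\equiv1$ modulo $\prod_Fd_F$ shows that every $d_F$ is $1$.
\end{proof}

By Lemma~\ref{lemma_center}, the following results on normal $\Q$-Gorenstein Fano toric degenerations apply.

\begin{theorem}[Proposition A and Sections 1.2 and 3 in \cite{CKKP25}]\label{theorem_disk}
The fiber $L_\seed\coloneqq\Phi_\seed^{-1}(\bu_\seed)$ is a monotone Lagrangian torus. The Newton polytope of its refined disk potential, a polytope in $H_1(L_\seed;\R)\simeq\R^m$, contains $Q_\seed$. Up to $\mathrm{GL}(m,\Z)$, this Newton polytope is unchanged when a symplectomorphism of $G/P$ is applied to $L_\seed$.
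\end{theorem}

\begin{theorem}[Theorem~\ref{thmB}]\label{theorem_tori}
If $\cA(w_K)$ is of infinite type, then the tori $L_\seed$ fall into infinitely many classes under symplectomorphisms of $G/P$.
\end{theorem}

\begin{proof}
Suppose that there are finitely many classes. By Theorem~\ref{theorem_disk}, each lattice polytope $Q_\seed$ is carried by $\mathrm{GL}(m,\Z)$ into one of finitely many bounded sets. A bounded set contains only finitely many lattice polytopes, so the $Q_\seed$ lie in finitely many $\mathrm{GL}(m,\Z)$-orbits. By Lemma~\ref{lemma_center}, the width $\fw(\Delta_\seed)=r\fw(Q_\seed^\circ)$ then takes finitely many values. This contradicts Theorem~\ref{theorem_criterion} and Proposition~\ref{prop_sections}.
\end{proof}

\end{document}
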